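# A Short Proof that Stratified Aggregate Programs Have a Two-valued Well-founded Model

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, we give a short proof of the theorem of Pelov, Denecker and Bruynooghe on stratified logic programs with aggregates. The theorem says that, however the aggregates are approximated in three-valued logic, the well-founded model of such a program is two-valued and equals both the standard model and the unique stable model. The original proof splits the program's operator into components and identifies each component with an ultimate approximation. Ours compares an arbitrary three-valued stable fixpoint directly with the standard model and establishes two inclusions per level. It uses two lemmas, each proved here in a few lines. The same method yields the corresponding results for definite programs and for the recursive shortest path program.

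## 1 Introduction

This paper concerns the semantics of rules whose bodies are first-order formulas with aggregates, such as cardinality, sum or minimum. Pelov, Denecker and Bruynooghe (2007) defined well-founded and stable semantics for such rules by means of approximation theory. Their construction has a parameter: each aggregate must be extended to sets in which membership can be undefined. A precise extension can be expensive to evaluate, while a cheap one can lose information.

Their central result on this choice is that it does not matter for stratified programs. Every extension, even the least informative one, yields the standard model, which is obtained by taking least fixpoints one level at a time. The proof, given as a sketch in their Section 7, has four ingredients:

- the splitting theorem for well-founded fixpoints of Vennekens, Gilis and Denecker (2006);
- the identification of the components of the split operator with operators of subprograms over enlarged structures;
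- a lemma that computes the three-valued value of positive and negative formulas from two classical evaluations;
- the theorem of Denecker, Marek and Truszczyński (2004) on the ultimate approximation of a monotone operator.

We prove the full theorem without these ingredients. Let $M$ be the standard model and let $(X,Y)$ be any stable fixpoint, where $X$ contains the true atoms and $Y$ the atoms that are not false. If $X$, $Y$ and $M$ agree below level $i$, we show that on level $i$

$$M\subseteq X\subseteq Y\subseteq M .$$

The first inclusion holds because $X$ is closed under the rules of that level. The last holds because the atoms of that level outside $M$ can be deleted from $Y$, and the rules cannot derive them again. This deletion principle is the *groundedness* of stable fixpoints, due to Bogaerts, Vennekens and Denecker (2015), and we include its proof. The only other lemma says that the connectives respect the truth order.

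## 2 Stable Fixpoints of Approximating Operators

We recall the notions we need from Denecker et al. (2004). Let $\langle L,\le\rangle$ be a complete lattice and let $L^c$ be the set of pairs $(x,y)$ with $x\le y$. The *truth order* $\le$ on $L^c$ is componentwise. The *precision order* is given by $(x,y)\le_p(x',y')$ if $x\le x'$ and $y'\le y$. A pair $(x,x)$ is *exact*.

**Definition 1 (Approximating Operator).** An operator $A=(A^1,A^2)\colon L^c\to L^c$ *approximates* $O\colon L\to L$ if it is $\le_p$-monotone and $A(x,x)=(O(x),O(x))$ for all $x$.

It follows that $A^1(\cdot,y)$ and $A^2(x,\cdot)$ are monotone, and that

$$A^1(x,y)\le O(z)\le A^2(x,y)\qquad\text{whenever } x\le z\le y. \tag{1}$$

**Definition 2 (Stable Fixpoint).** A pair $(x,y)\in L^c$ is a *stable fixpoint* of $A$ if

- $x$ is the least $z\le y$ such that $A^1(z,y)\le z$, and
- $y$ is the least $z\ge x$ such that $A^2(x,z)\le z$.

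Pelov et al. require instead that $x$ and $y$ be the greatest lower bounds of these two sets of pre-fixpoints. This is equivalent, since the greatest lower bound of a non-empty set of pre-fixpoints of a monotone map is a pre-fixpoint. The second set contains $\top$. If the first were empty, we would have $x=y=\top$, and it would contain $\top$ after all.

Every approximating operator has a $\le_p$-least stable fixpoint, its *well-founded fixpoint* (Denecker et al. 2004). We use only that this fixpoint is stable.

The next lemma is the groundedness property of Bogaerts et al. (2015). We prove it for operators that are defined on $L^c$ only.

**Lemma 1.** *Let $(x,y)$ be a stable fixpoint of $A$ and let $k\in L$. If $A^2(x\wedge k,\,y\wedge k)\le k$, then $y\le k$.*

*Proof.* Put $z=y\wedge k$. By (1),

$$A^1(z,y)\le O(y)\le A^2(x,y)\le y,\qquad A^1(z,y)\le O(z)\le A^2(x\wedge k,z)\le k .$$

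So $A^1(z,y)\le z$, and $x\le z$ because $x$ is least. Hence $x\wedge k=x$, and the hypothesis reads $A^2(x,z)\le k$. Also $A^2(x,z)\le A^2(x,y)\le y$. So $A^2(x,z)\le z$, and $y\le z\le k$ because $y$ is least. ∎

## 3 Aggregate Programs

This section contains only definitions, which are those of Pelov et al. (2007). Neither the domains nor the program need be finite.

### 3.1 Syntax and Operators

Fix a many-sorted structure $\mathcal D$ that interprets the function symbols, the *pre-defined* predicates and the aggregate symbols. An aggregate symbol denotes an arbitrary relation $\mathsf R\subseteq\wp(D_1)\times D_2$. Formulas are built from atoms by $\neg,\wedge,\vee,\forall,\exists$ and by forming *aggregate atoms* $\mathsf R(\{\bar x\mid\psi\},t)$, where $\psi$ is again a formula.

An *aggregate program* $P$ is a set of rules $p(\bar t)\leftarrow\varphi$, where $p$ is one of the remaining, *defined* predicates. A *rule instance* is obtained by substituting domain elements for the free variables and evaluating the terms in the head.

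Let $B$ be the set of atoms $p(\bar d)$ with $p$ defined and $\bar d$ a well-sorted tuple of domain elements. An *interpretation* is a subset of $B$. The *immediate consequence operator* $T$ maps an interpretation $I$ to the set of heads of rule instances whose body is true in $I$.

A pair $(X,Y)$ with $X\subseteq Y$ represents a three-valued set. Membership has value $\mathbf t$ on $X$, value $\mathbf u$ on $Y\setminus X$ and value $\mathbf f$ elsewhere. The truth order on pairs is then the pointwise order induced by $\mathbf f<\mathbf u<\mathbf t$. The precision order is induced by $\mathbf u<_p\mathbf f$ and $\mathbf u<_p\mathbf t$.

**Definition 3 (Three-valued Aggregate).** A *three-valued aggregate* approximating $\mathsf R$ is a map $\tilde{\mathsf R}\colon\wp(D_1)^c\times D_2\to\{\mathbf f,\mathbf u,\mathbf t\}$ that is $\le_p$-monotone in its first argument and agrees with $\mathsf R$ on exact pairs.

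A three-valued structure $\tilde{\mathcal D}$ *approximating* $\mathcal D$ chooses such a map for each aggregate symbol. As in Pelov et al., the pre-defined predicates keep their two-valued meaning.

In a three-valued interpretation $\tilde I\in\wp(B)^c$, closed formulas are evaluated as follows:

- $\wedge$ and $\forall$ take minima, and $\vee$ and $\exists$ take maxima, in the truth order;
- $\neg$ exchanges $\mathbf t$ and $\mathbf f$ and fixes $\mathbf u$;
- $\mathsf R(\{\bar x\mid\psi\},t)$ is evaluated by applying $\tilde{\mathsf R}$ to the value of $t$ and the three-valued set that gives each $\bar d$ the value of $\psi(\bar d)$.

The operator $\Phi$ maps $\tilde I$ to the three-valued interpretation that gives each atom the maximum value of the bodies of its rule instances, or $\mathbf f$ if there are none. Every operation above is $\le_p$-monotone and is classical on two-valued arguments. Hence $\Phi$ approximates $T$.

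The *$\tilde{\mathcal D}$-well-founded model* of $P$ is the well-founded fixpoint of $\Phi$. An interpretation $I$ is a *$\tilde{\mathcal D}$-stable model* if $(I,I)$ is a stable fixpoint of $\Phi$.

### 3.2 Stratified Programs

**Definition 4 (Stratification).** The program $P$ is *stratified* if its defined predicates can be given positive integer *levels* such that, in each rule:

- no defined predicate in the body has a higher level than the head;
- a defined predicate that occurs inside an aggregate atom, or under an odd number of negations, has a lower level than the head.

Let $B_i$ be the set of atoms of level $i$. For an interpretation $I$, write $I_i=I\cap B_i$ and $I_{<i}=\bigcup_{j<i}I_j$.

**Definition 5 (Standard Model).** The *standard model* $M$ is defined level by level: $M_i$ is the least fixpoint of the operator $N\mapsto T(M_{<i}\cup N)_i$ on the subsets of $B_i$.

This operator is monotone, which is the two-valued case of Lemma 2 below. So $M_i$ exists and is also its least pre-fixpoint (Tarski 1955). Since the rules of level $i$ mention no higher level, the definition gives:

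- **(S1)** $T(M)_i=M_i$.
- **(S2)** If $I_{<i}=M_{<i}$ and $T(I)_i\subseteq I$, then $M_i\subseteq I$.

## 4 Well-founded and Stable Semantics of Stratified Programs

**Theorem 1 (Pelov et al. 2007).** *Let $P$ be a stratified aggregate program with standard model $M$, and let $\tilde{\mathcal D}$ be any three-valued structure approximating $\mathcal D$. Then $(M,M)$ is the only stable fixpoint of $\Phi$. In particular, the $\tilde{\mathcal D}$-well-founded model is two-valued and equal to $M$, and $M$ is the unique $\tilde{\mathcal D}$-stable model.*

The syntax of the program enters through one observation.

**Lemma 2.** *If $\tilde I$ and $\tilde J$ agree below level $i$ and $\tilde I\le\tilde J$ on level $i$, then $\Phi(\tilde I)\le\Phi(\tilde J)$ on level $i$.*

*Proof.* Take the body of a rule instance with head in $B_i$, and pass from $\tilde I$ to $\tilde J$. A subformula without predicates of level $i$ keeps its value. This covers every aggregate atom, however it is approximated. The atoms of level $i$ do not decrease, and each lies under an even number of negations. Minima and maxima preserve the truth order and negation reverses it, so the body does not decrease. Neither does the maximum over all bodies with a given head. ∎

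*Proof of Theorem 1.* Let $(X,Y)$ be a stable fixpoint of $\Phi$. We show by induction on $i$ that $X_i=Y_i=M_i$. Assume that $X$, $Y$ and $M$ agree below level $i$.

Lemma 2 applied to $(X,X)$ and $(X,Y)$ gives

$$T(X)_i\subseteq\Phi^1(X,Y)\subseteq X. \tag{2}$$

So $M_i\subseteq X$ by (S2).

Let $K=M_i\cup(B\setminus B_i)$. Lemma 2 applied to $(X\cap K,\,Y\cap K)$ and $(M,M)$, together with (S1), gives

$$\Phi^2(X\cap K,\,Y\cap K)_i\subseteq T(M)_i=M_i. \tag{3}$$

This says that $\Phi^2(X\cap K,\,Y\cap K)\subseteq K$. So $Y\subseteq K$ by Lemma 1, that is, $Y_i\subseteq M_i$.

Hence $M_i\subseteq X_i\subseteq Y_i\subseteq M_i$, which completes the induction. The well-founded fixpoint is stable, so it equals $(M,M)$. ∎

**Remark 1.** Even the existence of the well-founded fixpoint need not be quoted, because the stability of $(M,M)$ can be checked directly. By (S1), $\Phi(M,M)=(M,M)$, which gives the second condition of Definition 2. For the first, let $Z\subseteq M$ and $\Phi^1(Z,M)\subseteq Z$. Step (2), applied to $(Z,M)$, gives $Z_i=M_i$ by induction on $i$.

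**Remark 2.** The proof does not need a highest level. It holds unchanged if the levels are ordinals.

**Example 1.** Take the domain $\{0,1\}$, a pre-defined predicate $e$ that holds only for $0$, and the rules

$$p(x)\leftarrow e(x)\vee p(x).\qquad\qquad q\leftarrow \mathrm{Card}(\{x\mid p(x)\},1).$$

Give $p$ level 1 and $q$ level 2, so that $M=\{p(0),q\}$. Approximate $\mathrm{Card}$ by the map that returns $\mathbf u$ on every inexact set. Then $X=\{p(0)\}$ and $Y=\{p(0),p(1),q\}$ form a fixpoint of $\Phi$, so being a fixpoint is not enough for Theorem 1. On level 1 the proof uses $K=\{p(0),q\}$. We have $\Phi^2(X\cap K,Y\cap K)=K$ but $Y\not\subseteq K$, so Lemma 1 shows that $(X,Y)$ is not stable. ∎

The theorem passes at once to more precise operators.

**Corollary 1.** *Let $P$ be stratified, and let $A$ approximate $T$ with $\Phi(\tilde I)\le_p A(\tilde I)$ for all $\tilde I$. Then $(M,M)$ is the only stable fixpoint of $A$. This applies in particular to the ultimate approximation*

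$$U(X,Y)=\Bigl(\bigcap_{X\subseteq I\subseteq Y}T(I),\ \bigcup_{X\subseteq I\subseteq Y}T(I)\Bigr).$$

*Proof.* We have $\Phi^1\subseteq A^1$ and $A^2\subseteq\Phi^2$ pointwise. So (2) and (3) hold for $A$ and any of its stable fixpoints, and the rest of the proof is unchanged. The operator $U$ approximates $T$, and it is at least as precise as $\Phi$ by (1). ∎

## 5 Recursion over Aggregates

Pelov et al. prove two further results that identify a two-valued well-founded model. Both allow recursion over aggregates, and both use the three-valued aggregate $ult(\mathsf R)$. Its value at $((S_1,S_2),d)$ is $\mathbf t$ if $\mathsf R(S,d)$ holds for all $S$ with $S_1\subseteq S\subseteq S_2$. The value is $\mathbf f$ if $\mathsf R(S,d)$ holds for no such $S$, and $\mathbf u$ otherwise. In this section every aggregate is approximated in this way.

### 5.1 Definite Programs

An aggregate relation is *monotone* if it is preserved when its set argument grows, and *anti-monotone* if it is preserved when that argument shrinks. An occurrence of a predicate is *positive* if every aggregate above it is of one of these two kinds, and the number of negations and anti-monotone aggregates above it is even. A program is *definite* if defined predicates occur only positively in its bodies.

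**Theorem 2.** *Suppose that the defined predicates have levels such that, in each rule, every occurrence of a defined predicate in the body either has a lower level than the head, or has the same level and is positive. Then Definition 5 yields an interpretation $M$, and $(M,M)$ is the only stable fixpoint of $\Phi$. In particular, for a definite program, the least fixpoint of $T$ is the $ult$-well-founded model and the unique $ult$-stable model.*

*Proof.* For monotone $\mathsf R$, the value $ult(\mathsf R)((S_1,S_2),d)$ is $\mathbf t$ exactly when $\mathsf R(S_1,d)$ holds, and $\mathbf f$ exactly when $\mathsf R(S_2,d)$ fails. So $ult(\mathsf R)$ preserves the truth order. For anti-monotone $\mathsf R$, the sets $S_1$ and $S_2$ exchange roles, and $ult(\mathsf R)$ reverses the order.

The proof of Lemma 2 therefore goes through, with these aggregates treated like quantifiers and negations respectively. That lemma and the absence of higher levels from bodies are all that Definition 5 and the proof of Theorem 1 use about $P$. A definite program is the case of a single level. ∎

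### 5.2 Shortest Paths

The following program of Van Gelder (1992) is recursive over the aggregate $\mathrm{Min}$, which is neither monotone nor anti-monotone. Here $\mathrm{Min}(S,w)$ says that $w$ is the least element of $S$.

$$\begin{aligned}
sp(x,y,w)&\leftarrow \mathrm{Min}(\{c\mid cp(x,y,c)\},w).\\
cp(x,y,c)&\leftarrow edge(x,y,c).\\
cp(x,y,c_1+c_2)&\leftarrow sp(x,z,c_1)\wedge edge(z,y,c_2).
\end{aligned}$$

The pre-defined relation $edge$ describes a possibly infinite graph with real weights. A *path* is a non-empty finite sequence of consecutive edges, with repetitions allowed. It is *shortest* if no path with the same endpoints has smaller weight.

**Proposition 1 (Pelov et al. 2007).** *Suppose that whenever there is a path from $a$ to $b$, there is a shortest one. Then the $ult$-well-founded model is two-valued, and $sp(a,b,w)$ is true in it exactly when $w$ is the weight of a shortest path from $a$ to $b$.*

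The original proof computes the stages of an alternating fixpoint iteration. In Appendix A, we replace that computation by two applications of Lemma 1.

## 6 Related Work

The standard model of a stratified program goes back to Apt, Blair and Walker (1988). For programs without aggregates, Van Gelder, Ross and Schlipf (1991) showed that it agrees with the well-founded model. They also introduced unfounded sets, and our set $B_i\setminus M_i$ plays the role of one. The plan of showing, level by level, that the atoms outside the intended model are unfounded belongs to that tradition.

Lemma 1 is not new. Bogaerts et al. (2015) introduced the property under the name $A$-groundedness and proved it for partial stable fixpoints. Lemma 2 is the familiar monotonicity of positive formulas. Our contribution is the way they are combined: Lemma 2 supplies both inclusions (2) and (3), and Lemma 1 applies to the whole program with the single set $K$.

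The closest alternative proof that we know is by Alviano, Calimeri, Faber, Leone and Perri (2011, Theorem 9). They develop a theory of unfounded sets and use it to show that the well-founded model of a stratified program is total. They allow ordinal levels and recursion over monotone aggregates, so Remark 2 and Theorem 2 have counterparts in their work. However, their bodies are conjunctions of literals, their aggregates must be monotone or anti-monotone, and their three-valued evaluation is fixed. Their result therefore does not cover Theorem 1, and a separate equivalence theorem is needed to relate their semantics to that of Pelov et al. Son, Pontelli and Elkabani (2006) treat the two-valued answer sets of aggregate-stratified programs.

Within approximation theory, stratification is usually handled by splitting. Vennekens et al. (2006) develop this method for operators on the full bilattice $L^2$. Bogaerts and Cruz-Filipe (2021) study it for grounded fixpoints, and Kettmann, Heyninck and Strass (2025) apply it to fuzzy programs. Bogaerts et al. (2024) prove an analogue of Theorem 1 for higher-order programs. In that setting, Charalambidis, Kostopoulos and Rondogiannis (2026) use a direct pre-fixpoint argument to restrict a stable fixpoint to the bottom part of a split program.

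Splitting theorems also describe programs whose components are recursive over negation, and our argument does not replace them there. For Theorem 1, it avoids component operators, the passage between $L^c$ and $L^2$, ultimate approximations and the iteration of operators.

## 7 Conclusions

We have proved the stratification theorem of Pelov, Denecker and Bruynooghe at full strength, for arbitrary domains, nested first-order bodies and all three-valued aggregates. The proof is one induction on levels, with two inclusions at each level. The same argument gives their results on the ultimate semantics of stratified programs and on definite programs, and Lemma 1 also gives their shortest path result. Their complexity bounds are independent of these results and have not been treated here.

## Appendix A: Proof of the Shortest Path Proposition

Let $S$ be the set of atoms $sp(a,b,w)$ such that $w$ is the weight of a shortest path from $a$ to $b$. Let $C$ be the set of atoms that the two rules for $cp$ derive from $S$, and put $M=S\cup C$.

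Deleting the last edge of a shortest path leaves either nothing or a shortest path, since a lighter prefix would give a lighter path. Hence $sp(a,b,w)\in S$ implies $cp(a,b,w)\in C$.

*Proof of Proposition 1.* Let $(X,Y)$ be any stable fixpoint of $\Phi$. We show that $X=Y=M$.

1. Let $K$ consist of the atoms $sp(a,b,w)$ and $cp(a,b,w)$ for which some path from $a$ to $b$ has weight $w$. Consider an atom of $\Phi^2(X\cap K,Y\cap K)$. If it is $sp(a,b,w)$, then $w$ is the minimum of a subset of $\{c\mid cp(a,b,c)\in Y\cap K\}$, so it is a path weight. If it is a $cp$ atom, it comes from an edge or from a path followed by an edge. In both cases the atom lies in $K$. By Lemma 1, $Y\subseteq K$.

2. We show $S\subseteq X$ by induction on the number of edges of a shortest path. Let such a path lead from $a$ to $b$ and have weight $w$. Either it is a single edge, or the $sp$ atom of the path without its last edge is in $X$ by induction. Either way, $cp(a,b,w)\in\Phi^1(X,Y)\subseteq X$.

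   By step 1, $Y$ contains no $cp(a,b,c)$ with $c<w$. So $w$ is the minimum of every set between $\{c\mid cp(a,b,c)\in X\}$ and $\{c\mid cp(a,b,c)\in Y\}$. Hence $sp(a,b,w)\in\Phi^1(X,Y)\subseteq X$.

   Thus $S\subseteq X$, and the rules for $cp$ give $C\subseteq\Phi^1(X,Y)\subseteq X$. So $M\subseteq X$.

3. We show $T(M)\subseteq M$. For $cp$ atoms this is the definition of $C$. If $sp(a,b,w)\in T(M)$, then $w$ is the least element of $W=\{c\mid cp(a,b,c)\in C\}$, which is a set of weights of paths from $a$ to $b$. By hypothesis there is then a shortest such path, and its weight belongs to $W$, as noted above. That weight is therefore $w$, and $sp(a,b,w)\in S$.

By steps 2 and 3, $\Phi^2(X\cap M,Y\cap M)=\Phi^2(M,M)=T(M)\subseteq M$. Lemma 1 gives $Y\subseteq M$, so $X=Y=M$. In particular, this holds for the well-founded fixpoint. ∎
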